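\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathscr{F}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\M{\mathcal{M}}
\def\m{\mathfrak{m}}
\def\a{\alpha}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf A phase transition for stochastic nonlinear\\[1mm] Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.}
We study the long time behaviour of mass-subcritical stochastic nonlinear Schr\"odinger equations on $\R^d$, focusing or defocusing, with the spatially homogeneous non-conservative noise of continuous position measurement. We prove that a phase transition in the strength of the noise occurs in every dimension $d\ge1$, for initial data of any size. For strong noise the mass decays exponentially almost surely, the normalized solution is localized, and the physical probability law is singular to the Wiener measure. For weak noise the Lyapunov exponent is zero and the solution delocalizes. For the linear equation, and for a range of exponents that includes the one-dimensional cubic equation, the mass then has a positive limit. The two thresholds depend neither on the data nor on the nonlinearity. In dimensions one and two the weak phase has no counterpart for directed polymers. It is caused by the $t^{3/2}$ spreading that the noise itself produces.}
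\end{quote}

\section{Introduction and main results}

We are concerned with the equation
\begin{align}\label{eq}
&i\,dX=\Delta X\,dt+\lambda|X|^{\a-1}X\,dt-i\mu X\,dt+iX\,dW,\qquad t>0,\ \xi\in\R^d,\\
&X(0)=x,\nonumber
\end{align}
where $\lambda\in\{-1,0,1\}$, $1<\a<1+\frac4d$ and
\begin{equation}\label{W}
W(t,\xi)=\nu\sum_{j\ge1}e_j(\xi)\beta_j(t),\qquad \mu=\frac{|\nu|^2}{2}\sum_{j\ge1}e_j^2,\qquad \nu=\s e^{i\vartheta}.
\end{equation}
The $e_j$ are real functions. The $\beta_j$ are independent real Brownian motions, realized on the canonical space $(\Omega,\F,(\F_t),\P)$. The angle $\vartheta$ is fixed and the strength $\s>0$ varies. The noise is assumed to be non-conservative, that is,
$$\kappa:={\rm Re}\,\nu\neq0 .$$
For $x\ne0$ the mass $M(t)=|X(t)|_2^2$ is a positive martingale. The \emph{physical probability law} $\widehat\P$ is defined by $d\widehat\P=M(t)M(0)^{-1}d\P$ on $\F_t$. When $\lambda=0$, it is the law of the output of a continuous measurement of the $e_j$, and $\psi=X/|X|_2$ is the state of the particle given that output \cite{BG09}.

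\medskip

Barbu, R\"ockner and Zhang \cite{BRZ14,BRZ16} proved that \eqref{eq} is globally well posed in $L^2$ and in $H^1$ for finitely many decaying $e_j$. The conservative case had been treated in \cite{BD99,BD03}. It was then found that non-conservative noise acts as a damping, which prevents blowup and forces scattering with high probability \cite{BRZ17,HRZ19,SZZ25}. For pathwise exponential decay see also \cite{DHM26}. The damping in \cite{BRZ17,HRZ19,SZZ25} comes from a component of the noise that is constant in space, so that a geometric Brownian motion can be factored out. If all the $e_j$ are constant, then $M(t)$ decays exponentially for every $\s>0$.

A measurement of position has a finite correlation length, and then there is no such component. This leaves two questions. Does the noise still damp the solution? Does it localize the wave function, as a position measurement is supposed to do? For $\lambda=0$ and $e_j(\xi)=\xi_j$, localization is known to occur for every $\s>0$ \cite{K98,BDK10}. That equation is commonly used as an approximation to the continuous spontaneous localization (CSL) model \cite{GPR90}, whose noise has a Gaussian correlation function. For a monitored particle on a lattice, Jin and Martin \cite{JM24} gave numerical and renormalization group evidence of a transition in dimensions larger than one.

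There is a close analogy with directed polymers, with $M(t)$ in the role of the partition function. Polymers have a weak and a strong disorder phase when $d\ge3$ \cite{B89,CSY03,MSZ16}. When $d=1,2$, the normalized partition function decays exponentially at every positive coupling \cite{CV06,L10}.

\medskip

We show that the answer to both questions depends on $\s$, and that this is so in \emph{every} dimension. To our knowledge this is new even for $\lambda=0$. Our hypothesis on the noise is the following.

\begin{enumerate}
\item[\bf (H1).] $e_j=k*h_j$, where $(h_j)$ is the Hermite basis of $L^2(\R^d)$ and $k$ is an even, nonnegative Schwartz function with $|k|_2=1$.
\end{enumerate}
By Parseval's identity,
\begin{equation}\label{R}
\sum_je_j(\xi)e_j(\xi')=R(\xi-\xi'),\qquad R(\xi):=(k*k)(\xi)=\int e^{i\ell\cdot\xi}\,\m(d\ell),
\end{equation}
where $\m(d\ell)=(2\pi)^{-d}\widehat k(\ell)^2d\ell$ is a symmetric probability measure. Thus the noise is spatially homogeneous, $0\le R\le R(0)=1$, and $\mu=\s^2/2$.

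\begin{definition}
Let $S(t)=e^{-it\Delta}$, $g(u)=|u|^{\a-1}u$, $p=\a+1$ and $q=\frac{4(\a+1)}{d(\a-1)}$. A solution of \eqref{eq} is an adapted process $X$, with paths in $C([0,T];L^2)\cap L^q(0,T;L^p)$ for all $T$, such that $\P$-a.s.
$$X(t)=S(t)x-\int_0^tS(t-s)\big(\mu X+i\lambda g(X)\big)ds+\int_0^tS(t-s)X\,dW,\qquad t\ge0 .$$
\end{definition}

Every $x\in L^2$ gives rise to a unique solution (Proposition \ref{wp}). We measure localization by the \emph{overlap}
$$I(u)=\frac{Q(u)}{|u|_2^4},\qquad Q(u)=\iint R(\xi-\xi')|u(\xi)|^2|u(\xi')|^2d\xi\, d\xi'=\big|k*|u|^2\big|_2^2 ,$$
and we write $I(t)=I(X(t))\in[0,1]$. If $m^*(t)$ is the largest mass of $\psi(t)$ in a unit ball, then $c\,m^*(t)^2\le I(t)\le Cm^*(t)$. Let $\Sigma=\{u\in H^1:|\xi|u\in L^2\}$.

\begin{theorem}\label{main}
Assume $(H1)$ and let $d\ge1$. There exist $0<\s_0<\s_1<\infty$, depending only on $d$, $k$ and $\vartheta$, such that the following holds for all $1<\a<1+\frac4d$ and $\lambda\in\{-1,0,1\}$.

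$(i)$ If $\s\le\s_0$, then for every $x\in L^2\setminus\{0\}$, $\P$-a.s.,
$$\lim_{t\to\infty}\frac1t\log|X(t)|_2=0,\qquad \lim_{t\to\infty}\frac1t\int_0^tI(s)ds=0 .$$

$(ii)$ If $\s\ge\s_1$, there is a constant $\gamma>0$ such that for every $x\in\Sigma\setminus\{0\}$, $\P$-a.s.,
$$\limsup_{t\to\infty}\frac1t\log|X(t)|_2\le-\gamma,\qquad \liminf_{t\to\infty}\frac1t\int_0^tI(s)ds\ge\frac{\gamma}{\kappa^2}.$$
\end{theorem}

In the weak phase more can be said if
\begin{equation}\label{A}
d=1,\ \ \frac83<\a\le\frac{10}3,\qquad\text{or}\qquad 2\le d\le4,\ \ 1+\frac4{3d}<\a<1+\frac4d .
\end{equation}

\begin{theorem}\label{surv}
Assume $(H1)$. Let $\s\le\s_0$ and $x\in L^2\setminus\{0\}$. Suppose that $\lambda=0$ and $d\ge1$, or that $\lambda=\pm1$ and \eqref{A} holds. Then, $\P$-a.s.,
$$M_\infty:=\lim_{t\to\infty}M(t)>0,\qquad \int_0^\infty I(t)dt<\infty .$$
\end{theorem}

The transition is also seen by the physical law on the infinite time horizon.

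\begin{theorem}\label{phys}
$(i)$ Under the assumptions of Theorem \ref{surv}, $\P\ll\widehat\P$. If $\lambda=0$, the two laws are equivalent, the density $d\widehat\P/d\P$ is square integrable, and $\int_0^\infty I\,dt<\infty$ $\widehat\P$-a.s.

$(ii)$ Under the assumptions of Theorem \ref{main}$(ii)$, $\widehat\P\perp\P$. If $\lambda=0$, then $\liminf_{t\to\infty}\frac1t\int_0^tI\,ds>0$ $\widehat\P$-a.s.
\end{theorem}

\begin{remark}\rm
For $\lambda=0$, $\vartheta=0$ and Gaussian $k$, equation \eqref{eq} is the one-particle CSL equation in its linear form. Here $\s^2$ is proportional to the particle mass times the collapse rate times the square of the correlation length. By Theorem \ref{phys}, a weakly coupled free particle does not localize, even in the limit $t\to\infty$. The whole infinite output does not even reveal with certainty that a particle is present. A strongly coupled particle is localized for a positive fraction of the time.
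\end{remark}

\begin{remark}\rm
We do not prove that there is a single critical value of $\s$. Nor do we know whether Theorem \ref{surv} holds without \eqref{A}.
\end{remark}

The proofs rest on three observations.

First, the noise makes the momentum diffuse, so the wave spreads over distances of order $t^{3/2}$. This is classical for the averaged density \cite{JK82,F05}. We derive a closed Volterra inequality which shows that for weak noise the overlap decays like $t^{-3d/2}$. This rate is integrable even for $d=1$.

Second, Galilean invariance makes an $L^1$ norm on phase space submultiplicative in expectation. Exponential decay is thereby reduced to an estimate for one Gaussian wave packet over one short time interval.

Third, the bracket of the martingale $M$ is a multiple of $\int Q(X)dt$, and it is finite. This a priori bound holds for all data and for both signs of $\lambda$. It makes the nonlinearity small on most time intervals.

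Several ideas are borrowed. The link between the martingale and the overlap, the second moment method, and finite size criteria for fractional moments come from the polymer literature \cite{B89,CSY03,CV06,L10}. Lemma \ref{amb} is a form of the fourth moment equation for waves in random media \cite{GS16,BN24}. Bilinear restriction estimates are used as in the refined Strichartz inequality of \cite{BV07}.

\medskip

Section \ref{local} contains the local theory. Sections \ref{weak} and \ref{strong} treat the linear equation with weak and with strong noise. Section \ref{large} gives the a priori estimates for large solutions, and the theorems are proved in Section \ref{proofs}. Three technical proofs are collected in the Appendix.

\medskip

\noindent{\bf Notations.} We write $|\cdot|_r$ for the norm of $L^r=L^r(\R^d)$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$, and $\widehat u(\theta)=\int e^{-i\theta\cdot\xi}u\,d\xi$. Put $J_n=[n,n+1]$ and $\delta(r)=d(\frac12-\frac1r)$. A Strichartz pair is a pair $(p_1,q_1)$ with $2\le p_1<\infty$ and $2/q_1=\delta(p_1)<1$. The space $\X(J)$ is the intersection of $C(J;L^2)$ with the spaces $L^{q_1}(J;L^{p_1})$, taken over the finitely many pairs used below.

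For an $\F_s$-measurable $f\in L^2$, $U(t,s)f$ denotes the solution of the linear equation ($\lambda=0$) with value $f$ at time $s$, and $U(t)=U(t,0)$. By independence of increments, an estimate for $U(t-s)f$ with deterministic $f$ holds for $U(t,s)f$ conditionally on $\F_s$. Constants may depend on $d,k,\a,\nu$. In Propositions \ref{volt} and \ref{decay} the dependence on $\s$ is tracked.

\section{Local results}\label{local}

For Strichartz pairs $(p_2,q_2)$ and $J=[s,s']$ we have the classical estimates \cite{C03}
\begin{equation}\label{str}
\Big\|S(\cdot-s)f+\int_s^\cdot S(\cdot-r)G(r)dr\Big\|_{\X(J)}\le C|f|_2+C\|G\|_{L^{q_2'}(J;L^{p_2'})}.
\end{equation}
The pair $(p,q)$ is a Strichartz pair, and $q>p$. Put $a=1-\frac{d(\a-1)}4>0$. By H\"older's inequality, for $|J|\le1$,
\begin{equation}\label{hold}
\|g(u)\|_{L^{q'}(J;L^{p'})}\le\min\Big\{|J|^a\|u\|^\a_{L^q(J;L^p)},\ \|u\|^\a_{L^p(J\times\R^d)}\Big\}.
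\end{equation}
The next estimate is due to Brze\'zniak and Millet \cite{BM14}.

\begin{lemma}\label{sstr}
For $1\le n<\infty$ and adapted $Y$,
$$\Big\|\int_s^\cdot S(\cdot-r)Y\,dW\Big\|_{L^n(\Omega;\X(J))}\le C_n\|Y\|_{L^n(\Omega;L^2(J;L^2))}.$$
\end{lemma}

\pf Apply the Burkholder inequality in the $2$-smooth space $L^{q_1}(J;L^{p_1})$ to the integrands $1_{\{t>r\}}S(t-r)(e_jY(r))$. By \eqref{str} and \eqref{R}, the sum over $j$ of their squared norms is at most $C|Y(r)|_2^2$. For the $C(J;L^2)$ norm, factor out the unitary $S(t)$ and use the Hilbert space inequality. \qed

\begin{proposition}\label{wp}
For every $x\in L^2$ there is a unique solution of \eqref{eq}. It is a Markov process, and
\begin{equation}\label{mass}
dM=2\kappa\sum_j\langle|X|^2,e_j\rangle\,d\beta_j,\qquad d\langle M\rangle=4\kappa^2Q(X)\,dt .
\end{equation}
Let $X_N$ be the solution obtained by restricting both sums in \eqref{W} to $j\le N$. Then $X_N\to X$ in probability in $C([0,T];L^2)$ for every $T$.
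\end{proposition}
(See the Appendix for the proof.)

\medskip

For $x\ne0$, \eqref{mass} gives
\begin{equation}\label{log}
\log|X(t)|_2=\log|x|_2+\kappa V(t)-\kappa^2\int_0^tI\,ds,
\end{equation}
where $V=\sum_j\int\langle|\psi|^2,e_j\rangle d\beta_j$ is a martingale with $\langle V\rangle_t=\int_0^tI\,ds\le t$. Hence $M$ is a positive martingale with finite moments of all orders, and $M_\infty$ exists. Moreover $V(t)/t\to0$, and
\begin{equation}\label{dich}
\{M_\infty>0\}=\Big\{\int_0^\infty I\,dt<\infty\Big\}\qquad\P\text{-a.s.}
\end{equation}
So in each part of Theorem \ref{main}, and in Theorem \ref{surv}, the two assertions are equivalent. Note also that $\E|U(t)f|_2$ is nonincreasing in $t$.

\begin{lemma}\label{mom}
Let $n\ge0$ be an integer and $\tau\ge n$ a stopping time such that $M\le L$ on $[n,\tau)$. Put $Y=X1_{[n,\tau)}$. For every Strichartz pair, every $l<\infty$ and every integer $m\ge n$,
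$$\|Y\|_{L^l(\Omega;L^{q_1}(J_m;L^{p_1}))}\le C(L,l).$$
For $L\le1$ one can take $C(L,l)=C_l\sqrt L$.
\end{lemma}

\pf Let $Z(t)=\int_m^tS(t-r)(Y\,dW-\mu Y\,dr)$ and $A=\sqrt L+\|Z\|_{\X(J_m)}$. By Lemma \ref{sstr}, $\|A\|_{L^l(\Omega)}\le C_l\sqrt L$. On an interval $[t_1,t_2]\subset J_m\cap[n,\tau)$,
$$X(t)=S(t-t_1)\big(X(t_1)-Z(t_1)\big)+Z(t)-i\lambda\int_{t_1}^tS(t-r)g(X)dr .$$
So $y=\|X\|_{L^q(t_1,t_2;L^p)}$ satisfies $y\le C_0A+C_0(t_2-t_1)^ay^\a$. By continuity in $t_2$, we get $y\le2C_0A$ as long as $(t_2-t_1)^aA^{\a-1}\le c$. Covering $J_m\cap[n,\tau)$ by such intervals gives
$$\|Y\|_{L^q(J_m;L^p)}\le CA(1+A)^{(\a-1)/a}.$$
The other pairs follow from \eqref{str} and \eqref{hold}. \qed

We next compare $X$ with the linear flow.

\begin{lemma}\label{duh}
Let $n\ge0$ be an integer, $\tau\ge n$ a stopping time and $Y=X1_{[n,\tau)}$. Suppose that, for some Strichartz pair,
$$\mathfrak g_m:=\E\|g(Y)\|_{L^{q_2'}(J_m;L^{p_2'})}<\infty,\qquad m\ge n .$$
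Then
$$X(t)=U(t,n)X(n)+\sum_{m\ge n}v_m(t),\qquad n\le t<\tau,$$
where $v_m(t)=0$ for $t\le m$, $v_m(t)=U(t,m+1)v_m(m+1)$ for $t\ge m+1$, and
$$\E\|v_m\|_{\X(J_m)}\le C\mathfrak g_m,\qquad \sup_t\E|v_m(t)|_2\le C\mathfrak g_m .$$
\end{lemma}

\pf Let $v_m$ solve the linear equation with zero data and source $-i\lambda g(Y)1_{J_m}$. By \eqref{str} and Lemma \ref{sstr}, it is obtained by contraction in $L^1(\Omega;\X(J))$ on intervals $J$ of a fixed small length. This gives the first bound, and the second follows from it. The decomposition holds by uniqueness for the linear equation. \qed

\begin{corollary}\label{small}
Let $\varsigma=\frac{\a-1}{\a+3}$ and $0<\eta<1$. For an integer $n\ge0$ put $E=\{|X(n)|_2\le\eta\}$ and $\tau=\inf\{t\ge n:|X(t)|_2\ge\eta^{1-\varsigma}\}$. Then $\P(E\cap\{\tau<\infty\})\le\eta^{2\varsigma}$, and for $t\ge n$,
$$\E\big[|X(t)-U(t,n)X(n)|_2\,;\,E\cap\{\tau=\infty\}\big]\le C(t-n+1)\,\eta^{1+3\varsigma}.$$
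\end{corollary}

\pf The first bound is the maximal inequality for $M$. For the second, redefine $\tau=n$ outside $E$. Lemma \ref{mom} and \eqref{hold} give $\mathfrak g_m\le C\eta^{(1-\varsigma)\a}=C\eta^{1+3\varsigma}$. Now apply Lemma \ref{duh}. \qed

\section{The linear equation with weak noise}\label{weak}

In this section $X=U(\cdot)f$ with $|f|_2=1$. The ambiguity function of $u\in L^2$ is
$$A_u(\theta,y)=\int e^{-i\theta\cdot\xi}\,u(\xi+\tfrac y2)\,\overline{u(\xi-\tfrac y2)}\,d\xi .$$
It satisfies $|A_u|\le|u|_2^2$ and $A_u(\cdot,0)=\widehat{|u|^2}$, and
\begin{equation}\label{Aprop}
A_{S(t)u}(\theta,y)=A_u(\theta,y+2t\theta),\qquad \sum_jA_{e_ju}(\theta,y)=R(y)A_u(\theta,y).
\end{equation}
We set
\begin{gather*}
F_t(\theta,y)=\E|A_{X(t)}(\theta,y)|^2,\qquad G_t(\theta,y)=\int F_t(\theta+\ell,y)\,\m(d\ell),\\
\bar Q(t)=\E Q(X(t))=\int F_t(\theta,0)\,\m(d\theta),\\
D_t(\theta,y)=\exp\Big(-2\s^2\int_0^t\big(1-R(y+2r\theta)\big)dr\Big).
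\end{gather*}

\begin{lemma}\label{amb}
For every $\s>0$ we have
\begin{align}
&\E A_{X(t)}(\theta,y)=D_t(\theta,y)^{1/2}A_{S(t)f}(\theta,y),\label{mean}\\
&F_t(\theta,y)\le D_t(\theta,y)+4\s^2\int_0^tD_r(\theta,y)\,G_{t-r}(\theta,y+2r\theta)\,dr,\label{mild}\\
&G_t(\theta,y)\le\bar Q(t),\label{G1}\\
&\int G_t(\theta,2r\theta)\,\m(d\theta)\le C\int R(2r\theta)F_t(\theta,0)\,d\theta,\qquad r>0,\label{G2}
\end{align}
where $C$ depends only on $d$ and $k$.
\end{lemma}

\pf Fix $t,\theta,y$ and let $y_s=y+2(t-s)\theta$. The quantity
$$\mathcal A_s:=A_{X(s)}(\theta,y_s)=A_{S(t-s)X(s)}(\theta,y)$$
is a bounded quadratic form of the $L^2$-valued It\^o process $S(t-s)X(s)$. It\^o's formula and \eqref{Aprop} give
$$d\mathcal A_s=-\s^2\big(1-R(y_s)\big)\mathcal A_s\,ds+\sum_jb_j\,d\beta_j .$$
Here
$$b_j=\int\big(\nu e_j(\xi+\tfrac{y_s}2)+\bar\nu e_j(\xi-\tfrac{y_s}2)\big)h(\xi)\,d\xi,\qquad h(\xi)=e^{-i\theta\cdot\xi}X(s,\xi+\tfrac{y_s}2)\overline{X(s,\xi-\tfrac{y_s}2)} .$$
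By \eqref{R}, $\sum_j|b_j|^2\le4\s^2|k*h|_2^2$ and $\E|k*h|_2^2=G_s(\theta,y_s)$. Solving this scalar equation and using the It\^o isometry, we obtain \eqref{mean} and \eqref{mild}.

Now take $s=t$ in the definition of $h$, and let $\rho=|X(t)|^2$. We have $2|h|\le\rho(\cdot+\frac y2)+\rho(\cdot-\frac y2)$. Since $k\ge0$, this gives $|k*h|_2\le|k*\rho|_2$, which is \eqref{G1}. By Young's inequality we also have
$$|k*h|_2^2\le|k|_1^2\int\rho(\xi+y)\rho(\xi)\,d\xi .$$
The last integral is an $L^1$ function of $y$ with Fourier transform $|\widehat\rho|^2$. Put $y=2r\theta$ and integrate against $\m(d\theta)$. Parseval's identity then gives \eqref{G2}. \qed

Inserting \eqref{G1} alone in \eqref{mild} gives a Volterra inequality whose kernel does not have small mass, however small $\s$ is. The smallness comes from \eqref{G2}, which captures the dispersion that takes place during the time $\s^{-2}$.

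\begin{proposition}\label{volt}
There are $\s_0\in(0,1)$ and $C$, depending only on $d$ and $k$, such that for $\s\le\s_0$, with $w(t)=(1+\s^2t)^{-3d/2}$,
\begin{align}
&\bar Q(t)\le Cw(t),\qquad \E M(t)^2\le C,\label{Qdec}\\
&\int R(2r\theta)F_t(\theta,2s\theta)\,d\theta\le C(r^{-d}+\s^{2d})\,w(t),\qquad r>0,\ s\ge0.\label{Fdec}
\end{align}
\end{proposition}

\pf In this proof the constants do not depend on $\s\le1$. Fix $T$ and let $\Lambda=\sup_{t\le T}\bar Q(t)/w(t)$, which is finite. Since $3d/2>1$,
\begin{equation}\label{conv}
\s^2\int_0^tw(r)w(t-r)\,dr\le Cw(t).
\end{equation}
Since $\m$ has a Schwartz density, $1-R(y)\ge c\min(1,|y|^2)$. Therefore
\begin{equation}\label{Dbd}
D_t(\theta,2s\theta)\le e^{-c\s^2t}+e^{-c\s^2t^3|\theta|^2},\qquad s\ge0 .
\end{equation}

{\bf Step 1.} By \eqref{Dbd},
\begin{align*}
\int R(2r\theta)D_t(\theta,2s\theta)\,d\theta&\le Cr^{-d}e^{-c\s^2t}+C\min\big\{r^{-d},\,\s^{2d}(\s^2t)^{-3d/2}\big\}\\
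&\le C(r^{-d}+\s^{2d})\,w(t).
\end{align*}
Together with \eqref{mild}, \eqref{G1} and \eqref{conv}, this yields, for $t\le T$,
\begin{equation}\label{step1}
\int R(2r\theta)F_t(\theta,2s\theta)\,d\theta\le C(1+\Lambda)(r^{-d}+\s^{2d})\,w(t).
\end{equation}

{\bf Step 2.} Write $u=\s^2r$. By \eqref{Dbd},
\begin{equation}\label{Dm}
\int D_r(\theta,0)\,\m(d\theta)\le\min\big\{1,\ e^{-cu}+C\s^{2d}u^{-3d/2}\big\}\le Cw(r).
\end{equation}
Integrating \eqref{mild} with $y=0$ against $\m$, we get
$$\bar Q(t)\le Cw(t)+4\s^2\int_0^tK(t-r,r)\,dr,$$
where
$$K(s,r)=\int D_r(\theta,0)\,G_s(\theta,2r\theta)\,\m(d\theta).$$
We can bound $K$ either by \eqref{G1} and \eqref{Dm}, or by $D_r\le1$, \eqref{G2} and \eqref{step1}. Hence, for $s\le T$,
$$K(s,r)\le C(1+\Lambda)\,w(s)\min\big\{1,\ e^{-cu}+\s^{2d}u^{-3d/2},\ \s^{2d}(1+u^{-d})\big\}.$$
The minimum is at most $1$ for $u\le\s$, and at most $2\s^d$ for $\s\le u\le1$. For $u\ge1$ it is at most
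$$\min\{e^{-cu},2\s^{2d}\}+\s^{2d}u^{-3d/2}\le C\s^d(1+u)^{-3d/2}.$$
Using \eqref{conv} again, we find $\bar Q(t)\le Cw(t)+C\s(1+\Lambda)w(t)$. Thus
$$\Lambda\le C+C\s(1+\Lambda).$$
For small $\s$ this gives $\Lambda\le C$ uniformly in $T$. Now \eqref{Fdec} follows from \eqref{step1}. Finally, \eqref{mass} gives $\E M(t)^2=1+4\kappa^2\int_0^t\bar Q\,ds\le C$. \qed

\begin{corollary}\label{unif}
Let $\s\le\s_0$. There are $c_0>0$ and $C_*<\infty$ such that for all $f\in L^2\setminus\{0\}$,
$$\P\Big(\lim_{t\to\infty}|U(t)f|_2\ge\tfrac12|f|_2\Big)\ge c_0,\qquad \E\int_0^\infty I(U(t)f)\,dt\le C_* .$$
\end{corollary}

\pf We may take $|f|_2=1$. The first bound follows from \eqref{Qdec} and the Paley--Zygmund inequality. By optional stopping,
$$\P\big(\inf M\le c_0/8,\ M_\infty\ge1/4\big)\le c_0/2 .$$
Hence $\inf M>c_0/8$ with probability at least $c_0/2$. On this event $\int_0^\infty I\,dt\le64c_0^{-2}\int_0^\infty Q(X)dt$. By \eqref{Qdec} there is thus a constant $K$, independent of $f$, with $\P(\int_0^\infty I\,dt\le K)\ge c_0/4$.

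Restart the process at the first integer time at which the integral exceeds $K$, and iterate. Since $I\le1$, this gives $\P(\int_0^\infty I\,dt>j(K+1))\le(1-c_0/4)^j$. \qed

The last result of this section is a Strichartz estimate with decay. It is needed only for Theorem \ref{surv}.

\begin{proposition}\label{enh}
Let $\s\le\s_0$, $2<b\le4$ and $\delta=\delta(b)<\frac12$. Then for all $f\in L^2$,
$$\|U(\cdot)f\|_{L^4(\Omega;L^4(J_n;L^b))}\le C(1+n)^{-3\delta/2}|f|_2 .$$
\end{proposition}

\pf Take $|f|_2=1$ and write
$$X(t)=e^{-\mu t}S(t)f+Z(t),\qquad Z(t)=\int_0^te^{-\mu(t-s)}S(t-s)X\,dW .$$
The first term is controlled by \eqref{str}, because $2/\delta>4$. Let $\Theta_{s,r}=\sum_j|S(r)(e_jX(s))|^2$. By \eqref{Aprop},
$$|\Theta_{s,r}|_1=M(s),\qquad \widehat{\Theta}_{s,r}(\theta)=R(2r\theta)A_{X(s)}(\theta,2r\theta).$$
Since $R^2\le R$, \eqref{Fdec} gives $\E|\Theta_{s,r}|_2^2\le C(1+r^{-d})(1+s)^{-3d/2}$. We interpolate with $\E|\Theta_{s,r}|_1^2\le C$, giving weight $4\delta/d\le1$ to the $L^2$ norm. This yields
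$$\|\Theta_{s,r}\|_{L^2(\Omega;L^{b/2})}\le C(1+r^{-2\delta})(1+s)^{-3\delta}.$$
The Burkholder inequality in $L^b$, in its square function form \cite{NVW07}, bounds the $L^4(\Omega;L^b)$ norm of $\sum_j\int\Phi_jd\beta_j$ by a constant times that of $(\sum_j\int|\Phi_j|^2ds)^{1/2}$. With Minkowski's inequality and $2\delta<1$, we obtain
$$\|Z(t)\|^2_{L^4(\Omega;L^b)}\le C\int_0^te^{-\s^2r}\|\Theta_{t-r,r}\|_{L^2(\Omega;L^{b/2})}\,dr\le C(1+t)^{-3\delta}.$$
It remains to square this bound and integrate over $J_n$. \qed

\section{The linear equation with strong noise}\label{strong}

\begin{proposition}\label{decay}
There is $\s_1\ge1$, depending only on $d$, $k$ and $\vartheta$, with the following property. For each $\s\ge\s_1$ there are $C,\gamma_1>0$ such that
$$\E|U(t)f|_2\le Ce^{-\gamma_1t}|f|_\Sigma,\qquad f\in\Sigma,\ t\ge0 .$$
\end{proposition}

\pf Let $\phi(\xi)=\pi^{-d/4}e^{-|\xi|^2/2}$. For $z=(\xi_0,\eta)\in\R^{2d}$ put $\phi_z(\xi)=e^{i\eta\cdot\xi}\phi(\xi-\xi_0)$, and let $dz=(2\pi)^{-d}d\xi_0\,d\eta$. We recall that
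$$f=\int\langle f,\phi_z\rangle\phi_z\,dz,\qquad \int|\langle f,\phi_z\rangle|^2dz=|f|_2^2,\qquad \int|z|^2|\langle f,\phi_z\rangle|^2dz\le C|f|_\Sigma^2 .$$
The norm $\|f\|_\M=\int|\langle f,\phi_z\rangle|dz$ dominates $|f|_2$ and is invariant under translations and modulations. Set $X=U(\cdot)\phi$ and $\mathfrak a(t)=\E\|X(t)\|_\M$.

\medskip
{\bf Step 1. Submultiplicativity.} The process $e^{i\eta\cdot\xi+it|\eta|^2}X(t,\xi-\xi_0+2t\eta)$ solves the linear equation with datum $\phi_z$ and noise $\int_0^tW(ds,\xi-\xi_0+2s\eta)$. This noise has the same law as $W$, because $W$ is homogeneous in space and white in time. Hence $\E\|U(t)\phi_z\|_\M=\mathfrak a(t)$ for all $z$.

The map $f\mapsto U(t)f$ is linear and bounded from $L^2$ to $L^2(\Omega;L^2)$. So if $\|f\|_\M<\infty$, then
$$\E|\langle U(t)f,\phi_{z'}\rangle|\le\int|\langle f,\phi_z\rangle|\ \E|\langle U(t)\phi_z,\phi_{z'}\rangle|\,dz .$$
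Integration in $z'$ gives $\E\|U(t)f\|_\M\le\mathfrak a(t)\|f\|_\M$. By the Markov property,
\begin{equation}\label{subm}
\mathfrak a(t+s)\le\mathfrak a(t)\,\mathfrak a(s).
\end{equation}
We will show that $\mathfrak a(1/\s)<1$ for large $\s$. In Steps 2 and 3 the constants do not depend on $\s\ge1$.

\medskip
{\bf Step 2. Moments.} Let $\zeta$ be a compound Poisson process with rate $\s^2$ and jump law $\m$, and put
$$\Psi_t(\xi)=e^{i\zeta_t\cdot\xi}\,(S(t)\phi)\Big(\xi+2\int_0^t\zeta_s\,ds\Big).$$
Then $A_{\Psi_t}(\theta,y)=\exp\big(i\int_0^t(y+2(t-s)\theta)\cdot d\zeta_s\big)A_{S(t)\phi}(\theta,y)$. By \eqref{mean}, $\E A_{\Psi_t}=\E A_{X(t)}$. The ambiguity function determines the kernel $u(\xi)\overline{u(\xi')}$ linearly. Therefore $\E\langle TX(t),X(t)\rangle=\E\langle T\Psi_t,\Psi_t\rangle$ for every bounded operator $T$.

The law $\m$ is centred and has all moments, so $\E|\zeta_t|^{2n}\le C_n(1+\s^2t)^n$. For $t\le1/\s$ this gives $\E|\zeta_t|^{2n}\le C_n\s^n$ and $\E|\int_0^t\zeta_sds|^{2n}\le C_n$. Consequently, for such $t$ and all $n$ and $r\ge1$,
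\begin{equation}\label{tails}
\E\big|X(t)1_{\{|\xi|>r\}}\big|_2\le C_nr^{-n},\qquad \E\int|z|^{2d+2}|\langle X(t),\phi_z\rangle|^2dz\le C\s^{d+1}.
\end{equation}

{\bf Step 3. Loss of mass.} Let $u(t)=\E|X(t)|_2$. By \eqref{mass} and It\^o's formula,
$$u'(t)=-\frac{\kappa^2}2\,\E\big[|X(t)|_2I(t)\big].$$
Cover the ball of radius $r\ge1$ by $Cr^d$ disjoint cubes, so small that $R(\xi-\xi')\ge\frac12$ whenever $\xi,\xi'$ lie in the same cube. The Cauchy--Schwarz inequality gives
$$I\ge cr^{-d}\Big(\int_{|\xi|\le r}|\psi|^2d\xi\Big)^2\ge cr^{-d}\Big(1-2\big|\psi1_{\{|\xi|>r\}}\big|_2\Big).$$
By \eqref{tails}, $u'\le-c\kappa^2r^{-d}(u-C_nr^{-n})$ on $[0,1/\s]$. With $r=\s^{1/(2d)}$ we get
$$u(1/\s)\le e^{-c\sqrt\s\cos^2\vartheta}+C_n\s^{-n/(2d)}.$$
Thus $u(1/\s)$ tends to zero faster than any power of $\s$.

Now split the integral defining $\|X(1/\s)\|_\M$ at $|z|=A$. By the Cauchy--Schwarz inequality and \eqref{tails},
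$$\mathfrak a(1/\s)\le CA^du(1/\s)+CA^{-1}\s^{(d+1)/2}.$$
Taking $A=\s^{d+1}$, we see that $\mathfrak a(1/\s)\le\frac12$ for all $\s\ge\s_1$, if $\s_1$ is large.

\medskip
{\bf Step 4. Conclusion.} Fix $\s\ge\s_1$. By \eqref{subm} and the monotonicity of $u$, there is $\gamma_0>0$ with $\E|U(t)\phi_z|_2=u(t)\le2e^{-\gamma_0t}$. Write $f=f_1+f_2$, where $f_1=\int_{|z|\le A}\langle f,\phi_z\rangle\phi_z\,dz$. Then
$$\E|U(t)f_1|_2\le CA^de^{-\gamma_0t}|f|_2,\qquad \E|U(t)f_2|_2\le|f_2|_2\le CA^{-1}|f|_\Sigma .$$
The choice $A=e^{\gamma_0t/(d+1)}$ proves the claim, with $\gamma_1=\gamma_0/(d+1)$. \qed

\section{A priori estimates for large solutions}\label{large}

In this section $\s>0$ is arbitrary and $\lambda=\pm1$. For $L>|x|_2^2$ let $\tau_L=\inf\{t:M(t)\ge L\}$. By the maximal inequality,
\begin{equation}\label{tauL}
\P(\tau_L<\infty)\le|x|_2^2/L .
\end{equation}
The following lemma is derived from the Hamiltonian formula of \cite{BRZ16}.

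\begin{lemma}\label{poly}
There is $B=B(d,\a)$ such that, for $x\in\Sigma$,
$$\E\big[|X(t)|_\Sigma\,;\,\tau_L>t\big]\le C(x,L)\,(1+t)^B .$$
\end{lemma}
(See the Appendix for the proof.)

\medskip

Let $Y=X1_{[0,\tau_L)}$ and $Q_m=\E\int_{J_m}Q(Y)\,dt$. The martingale $M(t\wedge\tau_L)$ is bounded, so \eqref{mass} gives
\begin{equation}\label{sumQ}
\sum_{m\ge0}Q_m\le\frac{L^2}{4\kappa^2}.
\end{equation}
This controls the density $|Y|^2$ only at low frequencies. For high frequencies we use dispersion. Let $P_{\le K}$ be the Fourier multiplier $\chi(\cdot/K)$, where $\chi$ is smooth, equals $1$ on the unit ball and is supported in the ball of radius $2$. Let $P_{>K}=1-P_{\le K}$. Fix $r\in(1+\frac2{d+1},1+\frac2d)$ and put $\ve_0=\frac{d+2}r-d>0$. Then
\begin{equation}\label{bil}
\big\|P_{>K}|S(\cdot)f|^2\big\|_{L^r(\R\times\R^d)}\le CK^{-\ve_0}|f|_2^2 .
\end{equation}
(See the Appendix for the proof.)

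\begin{lemma}\label{nonl}
There is $\ve=\ve(d,\a)\in(0,1)$ such that for all $m\ge0$,
$$\E\|g(Y)\|_{L^{q'}(J_m;L^{p'})}\le C(L)\,Q_m^\ve .$$
\end{lemma}

\pf The constants may depend on $L$. Let $\rho=|Y|^2$, and let $\Pi$ be the product measure on $\Omega\times J_m\times\R^d$. By \eqref{hold} and Jensen's inequality, it suffices to bound $\int\rho^{p/2}d\Pi$ by a positive power of $Q_m$. By Lemma \ref{mom}, $\rho$ is bounded in $L^1(\Pi)\cap L^{1+2/d}(\Pi)$, and $1<\frac p2<1+\frac2d$. We may therefore assume that $Q_m\le1$.

Divide $J_m$ into intervals $[t_i,t_i+h)$, where $1/h$ is an integer. On each of them put $\tilde\rho(t)=|S(t-t_i)Y(t_i)|^21_{\{t<\tau_L\}}$. For $K\ge1$ write
$$\rho=P_{\le K}\rho+P_{>K}\tilde\rho+P_{>K}(\rho-\tilde\rho).$$

Let $\varpi=(1+|\xi|)^{-d-1}$. Since $k\ge0$ and $k\ne0$, the kernel of $P_{\le K}$ is bounded in modulus by $CK^d\varpi\le CK^d\,\varpi*k$. Hence
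$$\|P_{\le K}\rho\|^2_{L^2(\Pi)}\le CK^{2d}Q_m .$$
Applying \eqref{bil} on each subinterval, we get
$$\|P_{>K}\tilde\rho\|^r_{L^r(\Pi)}\le Ch^{-1}K^{-r\ve_0}.$$
The equation, \eqref{str}, \eqref{hold} and Lemma \ref{mom} give, for $t\in[t_i,t_i+h)$,
$$\E\big[|X(t)-S(t-t_i)X(t_i)|_2\,;\,t<\tau_L\big]\le Ch^{a_1},\qquad a_1=\min\{a,\tfrac12\}.$$
Therefore $\|P_{>K}(\rho-\tilde\rho)\|_{L^1(\Pi)}\le Ch^{a_1}$.

By Chebyshev's inequality, for $0<\eta\le1$,
$$\Pi(\rho>3\eta)\le C\big(\eta^{-2}K^{2d}Q_m+\eta^{-r}h^{-1}K^{-r\ve_0}+\eta^{-1}h^{a_1}\big).$$
Choose first $h$ and then $K$ comparable to powers of $\eta$, so that the last two terms are at most $\eta$. There is then $B_1=B_1(d,\a)$ such that $\Pi(\rho>3\eta)\le C\eta$ whenever $Q_m\le\eta^{B_1}$. For such $\eta$, H\"older's inequality gives
$$\int\rho^{p/2}d\Pi\le(3\eta)^{\frac p2-1}L+\|\rho\|_{L^{1+2/d}(\Pi)}^{p/2}\,(C\eta)^{1-\frac{p}{2+4/d}} .$$
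Both exponents of $\eta$ are positive. Take $\eta=Q_m^{1/B_1}$, or let $\eta\to0$ if $Q_m=0$. \qed

\section{Proofs of the main results}\label{proofs}

Let $\s_0$ and $\s_1$ be given by Propositions \ref{volt} and \ref{decay}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}$(i)$.} Fix an integer $T\ge1$. We claim that there is $\eta>0$ such that
\begin{equation}\label{claim}
\E\int_0^TI(X(t))\,dt\le C_*+1\qquad\text{whenever }0<|x|_2\le\eta .
\end{equation}
By Corollary \ref{small}, $|X(t)-U(t)x|_2/|x|_2\to0$ in probability as $|x|_2\to0$, uniformly for $t\le T$. By \eqref{log}, $|x|_2/|U(t)x|_2$ is bounded in probability, uniformly in $x$ and $t\le T$. Moreover $0\le I\le1$ and $|I(u)-I(v)|\le8|u-v|_2/|v|_2$. Hence
$$\sup_{t\le T}\E\big|I(X(t))-I(U(t)x)\big|\to0\qquad\text{as }|x|_2\to0 ,$$
and \eqref{claim} follows from Corollary \ref{unif}.

Now let $x\ne0$ be arbitrary, and put $\Gamma_n=\int_{nT}^{(n+1)T}I\,dt\in[0,T]$. By \eqref{claim} and the Markov property, on $\{M_\infty=0\}$ we have $\E[\Gamma_n|\F_{nT}]\le C_*+1$ for all large $n$. The strong law of large numbers for bounded martingale differences then gives
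$$\limsup_{t\to\infty}\frac1t\int_0^tI\,ds\le\frac{C_*+1}T\qquad\text{a.s. on }\{M_\infty=0\}.$$
On $\{M_\infty>0\}$ the left side vanishes, by \eqref{dich}. Let $T\to\infty$ and use \eqref{log}. \qed

\noindent{\bf Proof of Theorem \ref{main}$(ii)$.} If $\lambda=0$, then $|X|_2$ is a supermartingale, and Proposition \ref{decay} gives
$$\P\Big(\sup_{t\ge n}|X(t)|_2>e^{-\gamma_1n/2}\Big)\le Ce^{-\gamma_1n/2}.$$
The Borel--Cantelli lemma concludes this case.

Let $\lambda=\pm1$. Fix $L>|x|_2^2$ and put $\Omega_L=\{\tau_L=\infty\}$. The constants $C$ may depend on $x$ and $L$. We have $\Omega_L\subset\{\tau_L>n\}\in\F_n$. So Proposition \ref{decay} and Lemma \ref{poly} give, for integers $n,T\ge1$,
\begin{equation}\label{lin}
\E\big[|U(n+T,n)X(n)|_2\,;\,\Omega_L\big]\le Ce^{-\gamma_1T}n^B .
\end{equation}

{\bf Step 1. Polynomial decay.} We apply Lemma \ref{duh} with $\tau=\tau_L\vee n$. By Lemma \ref{nonl} and \eqref{lin},
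$$\E\big[|X(n+T)|_2\,;\,\Omega_L\big]\le Ce^{-\gamma_1T}n^B+C\sum_{m=n}^{n+T-1}Q_m^\ve .$$
Given a large integer $j$, take $T=\lceil(\log j)^2\rceil$. By \eqref{sumQ} there is $n\in[j,2j)$ with $\sum_{m=n}^{n+T-1}Q_m\le CT/j$. For this $n$ the right side above is at most $Cj^{-\ve/2}$. Consequently there are arbitrarily large integers $t_0$ such that
\begin{equation}\label{start}
\P\big(\Omega_L\cap\{|X(t_0)|_2>\eta_0\}\big)\le C\eta_0,\qquad \eta_0:=t_0^{-\ve/4}.
\end{equation}

{\bf Step 2. Exponential decay.} Let $\varsigma$ be as in Corollary \ref{small}, and let $K=(1+3\varsigma+4B/\ve)/\gamma_1$. This number depends neither on $x$ nor on $L$. Define
$$\eta_{i+1}=\eta_i^{1+\varsigma},\qquad T_i=\lceil K\log(1/\eta_i)\rceil,\qquad t_{i+1}=t_i+T_i .$$
If $t_0$ is large, induction shows that $t_i\le\eta_i^{-4/\ve}$ for all $i$. Hence $e^{-\gamma_1T_i}t_i^B\le\eta_i^{1+3\varsigma}$. Put
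$$E_i=\{|X(t_i)|_2\le\eta_i\},\qquad E_i'=\Big\{\sup_{t\ge t_i}|X(t)|_2\le\eta_i^{1-\varsigma}\Big\}.$$
By Corollary \ref{small}, \eqref{lin} and Markov's inequality,
$$\P\big((\Omega_L\cap E_i)\setminus(E_i'\cap E_{i+1})\big)\le\eta_i^{2\varsigma}+C\eta_i^{-1-\varsigma}(T_i+2)\,\eta_i^{1+3\varsigma}\le C\eta_i^{\varsigma}.$$
We sum over $i$ and use \eqref{start}. It follows that all the events $E_i'$ occur on $\Omega_L$, outside a set of probability at most $C\eta_0^\varsigma$.

On the other hand,
$$t_{i+1}\le t_0+(K+1)\sum_{j\le i}\log(1/\eta_j)\le t_0+(K+1)\frac{1+\varsigma}{\varsigma}\log(1/\eta_i).$$
Therefore, on $\bigcap_iE_i'$,
$$\limsup_{t\to\infty}\frac1t\log|X(t)|_2\le-\gamma,\qquad \gamma:=\frac{\varsigma(1-\varsigma)}{(K+1)(1+\varsigma)} .$$
Let $t_0\to\infty$, and then let $L\to\infty$ using \eqref{tauL}. The bound on the overlap follows from \eqref{log}. \qed

\noindent{\bf Proof of Theorem \ref{surv}.} It suffices to find $\eta>0$ such that
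\begin{equation}\label{pos}
\P(M_\infty>0)\ge c_0/2\qquad\text{whenever }0<|x|_2\le\eta .
\end{equation}
Indeed, let $x\ne0$ be arbitrary. On $\{M_\infty=0\}$, \eqref{pos} and the Markov property give $\P(M_\infty>0|\F_n)\ge c_0/2$ for all large $n$. By L\'evy's zero--one law, the same conditional probability tends to $0$ a.s. on that event. So $\{M_\infty=0\}$ is a null set, and \eqref{dich} finishes the proof.

For $\lambda=0$, \eqref{pos} is contained in Corollary \ref{unif}. Assume now \eqref{A}. We choose $b\in(2,4]$ so that $\delta=\delta(b)$ and $\tilde\delta:=\frac{d(\a-1)}2-\a\delta$ satisfy
\begin{equation}\label{expo}
\delta<\tfrac12,\qquad \a\delta>\tfrac23,\qquad 0\le\tilde\delta<\min\{1,\tfrac d2\},\qquad \a+2\tilde\delta\le4 .
\end{equation}
\begin{itemize}
\item If $d=1$, take $b=4$. Then $\delta=\frac14$ and $\tilde\delta=\frac{\a-2}4$.
\item If $2\le d\le4$ and $d(\a-1)<\a$, take $b=2\a$. Then $\tilde\delta=0$ and $\a\delta=\frac{d(\a-1)}2$.
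\item Otherwise take $\delta$ slightly below $\frac12$. As $\delta\uparrow\frac12$, we have $\a\delta\to\frac\a2>\frac23$ and $\a+2\tilde\delta\to d(\a-1)<4$, while $\tilde\delta$ decreases to $\frac{(d-1)\a-d}2\in[0,1)$.
\end{itemize}
By \eqref{expo}, $p_2'=b/\a$ and $q_2=2/\tilde\delta$ define a Strichartz pair with $\a q_2'\le4$. Set
$$\|u\|_\Y=\Big(\sum_{n\ge0}\|u\|^\a_{L^4(J_n;L^b)}\Big)^{1/\a}.$$
H\"older's inequality gives the first of the following two estimates. The second follows from Proposition \ref{enh}, since $\a\le4$ and $\frac32\a\delta>1$:
\begin{equation}\label{Yest}
\sum_m\|g(u)\|_{L^{q_2'}(J_m;L^{p_2'})}\le\|u\|_\Y^\a,\qquad \E\|U(\cdot)f\|_\Y\le C|f|_2 .
\end{equation}

For $\varrho>0$ let $\tau=\inf\{t:\|X1_{[0,t)}\|_\Y\ge\varrho\}$, $Y=X1_{[0,\tau)}$ and $y=\E\|Y\|_\Y\le\varrho$. In Lemma \ref{duh} we then have $\sum_m\mathfrak g_m\le\varrho^{\a-1}y$. Applying \eqref{Yest} conditionally on $\F_{m+1}$ gives $\E\|v_m\|_\Y\le C\mathfrak g_m$. Hence
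$$y\le C|x|_2+C\varrho^{\a-1}y ,$$
and so $y\le2C|x|_2$ if $\varrho$ is small. It follows that
$$\P(\tau<\infty)\le\frac{2C|x|_2}\varrho,\qquad \sup_t\E\big[|X(t)-U(t)x|_2\,;\,\tau=\infty\big]\le C'\varrho^{\a-1}|x|_2 .$$
By Fatou's lemma, Markov's inequality and Corollary \ref{unif},
$$\P(M_\infty>0)\ge c_0-2C'\varrho^{\a-1}-\frac{2C|x|_2}\varrho .$$
Choosing first $\varrho$ and then $\eta$ small, we obtain \eqref{pos}. \qed

\noindent{\bf Proof of Theorem \ref{phys}.} In the Lebesgue decomposition of $\widehat\P$ with respect to $\P$, the absolutely continuous part has density $M_\infty/M(0)$. So Theorem \ref{surv} gives $\P\ll\widehat\P$, and Theorem \ref{main}$(ii)$ gives $\widehat\P\perp\P$. If $\lambda=0$ and $\s\le\s_0$, then $M$ is bounded in $L^2(\P)$ by \eqref{Qdec}. The remaining assertions of $(i)$ follow.

Finally, let $\lambda=0$ and $\s\ge\s_1$. By Proposition \ref{decay},
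$$\widehat\P\big(|X(n)|_2\le e^{\gamma_1n/2}\big)\le M(0)^{-1}e^{\gamma_1n/2}\,\E|X(n)|_2\le Ce^{-\gamma_1n/2}.$$
By Girsanov's theorem, $\widehat V=V-2\kappa\int_0^\cdot I\,ds$ is a $\widehat\P$-martingale, and its bracket is at most $t$. Formula \eqref{log} becomes
$$\log|X(t)|_2=\log|x|_2+\kappa\widehat V(t)+\kappa^2\int_0^tI\,ds .$$
The Borel--Cantelli lemma now gives $\liminf\frac1t\int_0^tI\,ds\ge\gamma_1/(2\kappa^2)$, $\widehat\P$-a.s. \qed

\section{Appendix}

\noindent{\bf Proof of Proposition \ref{wp}.} We follow the truncation argument of \cite{BD99,H18}, and check that it applies to the noise \eqref{W}. Replace $g(X(t))$ by $\chi(\|X\|_{L^q(0,t;L^p)}/K)\,g(X(t))$, where $\chi$ is a Lipschitz cutoff equal to $1$ on $[0,1]$. As in those papers, \eqref{str} and \eqref{hold} show that the corresponding Duhamel term is Lipschitz on $\X(J)$, with constant $C_K|J|^a$.

By Lemma \ref{sstr}, the terms containing $W$ and $\mu$ are Lipschitz on $L^2(\Omega;\X(J))$ with constant $C|J|^{1/2}$, for $|J|\le1$. This uses only the bound $\sum_je_j^2\le1$, so it holds uniformly for the noises restricted to $j\le N$. Contraction on intervals of a fixed length gives unique global solutions $X^K$ and $X^K_N$ of the truncated equations. By dominated convergence,
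$$\E\int_0^T\sum_{j>N}|e_jX^K|_2^2\,dt\to0\qquad\text{as }N\to\infty .$$
This also controls the difference of the terms containing $\mu$. The same Lipschitz estimates therefore give $X^K_N\to X^K$ in $L^2(\Omega;\X([0,T]))$.

Apply It\^o's formula to $|(1-\epsilon\Delta)^{-1}X^K|_2^2$ and let $\epsilon\to0$. This gives the mass formula, because ${\rm Re}\langle ig(u),u\rangle=0$ and $2\mu=|\nu|^2\sum_je_j^2$. The proof of Lemma \ref{mom} applies to the truncated equations, with constants independent of $K$ and $N$. Together with \eqref{tauL}, it shows that the probability that the cutoff becomes active before time $T$ tends to $0$ as $K\to\infty$, uniformly in $N$. Existence, uniqueness, \eqref{mass} and the convergence of $X_N$ follow. The Markov property is a consequence of uniqueness. \qed

\noindent{\bf Proof of Lemma \ref{poly}.} We first consider $X_N$. Its noise has finitely many Schwartz coefficients. By \cite[Theorems 1.2 and 3.1]{BRZ16}, for $x\in H^1$ the process $X_N$ is continuous in $H^1$, and the Hamiltonian $H(u)=\frac12|\nabla u|_2^2-\frac\lambda{\a+1}|u|_p^p$ satisfies
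$$dH(X_N)=\sum_{j\le N}\int\Big(\frac{\s^2}2|\nabla e_j|^2|X_N|^2-\frac{\lambda(\a-1)\kappa^2}2\,e_j^2|X_N|^p\Big)d\xi\,dt+d\mathcal N,$$
where $\mathcal N$ is a local martingale. Here we have expanded the two gradient terms in the formula of \cite{BRZ16} and used the definition of $\mu$. By \eqref{R}, $\sum_j|\nabla e_j|^2=-\Delta R(0)$.

Let $\tau$ be the first time at which $|X_N|_2^2\ge L$. Up to that time, the Gagliardo--Nirenberg inequality gives $|X_N|_p^p\le C(L)|\nabla X_N|_2^{2(1-a)}$. In particular $H(X_N)\ge\frac14|\nabla X_N|_2^2-C(L)$. After localization and Fatou's lemma, $y(t)=\E|\nabla X_N(t\wedge\tau)|_2^2$ satisfies
$$y(t)\le C(1+t)+C\int_0^ty(s)^{1-a}ds .$$
Hence $y(t)\le C(1+t)^{1/a}$.

Next let $\chi_n=\min\{|\xi|,n\}$. In It\^o's formula for $|\chi_nX_N|_2^2$, the nonlinearity and the noise contribute no drift. The Laplacian contributes at most $4|\chi_nX_N|_2|\nabla X_N|_2$. Letting $n\to\infty$, we obtain
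$$\E\big||\xi|X_N(t\wedge\tau)\big|_2^2\le C(1+t)^{2+1/a}.$$

All these constants are independent of $N$. Along a subsequence, $X_N\to X$ a.s. in $C([0,t];L^2)$. On $\{\tau_L>t\}$ we then have $\tau>t$ for large $N$. The lemma follows from Fatou's lemma and the lower semicontinuity of $|\cdot|_\Sigma$ on $L^2$. \qed

\noindent{\bf Proof of \eqref{bil}.} We use Tao's bilinear restriction theorem \cite{T03}, in the form it takes after scaling and a Galilean transformation. Let $r>\frac{d+3}{d+1}$. Suppose that $\widehat f_1$ and $\widehat f_2$ are supported in cubes of side $\Lambda/(10\sqrt d)$ whose distance is comparable to $\Lambda$. Then
$$\|S(\cdot)f_1\ S(\cdot)f_2\|_{L^r(\R\times\R^d)}\le C\Lambda^{d-\frac{d+2}r}|f_1|_2|f_2|_2 .$$
Write $P_{>K}=\sum_\Lambda P_\Lambda$, where $\Lambda=K,2K,4K,\dots$ and $P_\Lambda=P_{\le2\Lambda}-P_{\le\Lambda}$. For each $\Lambda$, decompose $f=\sum_\Box f_\Box$ in frequency along a grid of cubes of the above size. The term $P_\Lambda\big(Sf_\Box\,\overline{Sf_{\Box'}}\big)$ vanishes unless ${\rm dist}(\Box,\Box')$ is comparable to $\Lambda$. Each cube has a bounded number of such partners. By the triangle and Cauchy--Schwarz inequalities,
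$$\big\|P_\Lambda|S(\cdot)f|^2\big\|_{L^r(\R\times\R^d)}\le C\Lambda^{-\ve_0}|f|_2^2 .$$
Summing over $\Lambda$ gives \eqref{bil}. \qed

\end{document}
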